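\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\strip}{[\varphi_{W'},\varphi]}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Xadm}{X_{\mathrm{adm}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}

\title{Exact heredity in $\cB$-free systems\\ over just infinite rings and groups}
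\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\cB\subseteq\N$, Keller described the extension $X_\varphi$ of the $\cB$-free subshift $X_\eta$ as the closure of the set of sequences lying between two coding functions. We determine $X_\varphi$ without taking a closure: it consists of the sequences which lie above a point of the minimal subsystem and below a coding sequence. In particular it is order convex. We prove this not only for $\Z$, but for every family $\cB$ of finite index ideals in a just infinite ring, and for every family of finite index normal subgroups in a just infinite group that is not virtually abelian. We then find the exact range of this result among just infinite groups, among finitely generated commutative rings, and among lattices with prescribed symmetries. For instance, it holds for all families of $R$-invariant sublattices of $\Z^d$ if and only if the ring $R$ contains a matrix with irreducible characteristic polynomial. Finally we show that $X_\eta$ obeys no such law when $\cB$ is not taut: every subshift of admissible sequences which contains a sequence with a single $1$ is the $\omega$-limit set of some $\eta$.
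\end{abstract}

\section{Introduction and results}

A set $\cB\subseteq\N$ splits the integers into the \emph{multiples} and the \emph{$\cB$-free numbers},
\[
\cM_\cB:=\bigcup_{b\in\cB}b\Z\qquad\text{and}\qquad \cF_\cB:=\Z\setminus\cM_\cB .
\]
The sequence $\eta:=1_{\cF_\cB}$ generates a subshift $X_\eta\subseteq\{0,1\}^\Z$. Sarnak \cite{Sa} initiated its study for the square-free numbers, and the general theory was developed in \cite{DKKL,KKL}. A basic problem of this theory is to decide which symbols $1$ in a point of the subshift may be replaced by $0$. If all such replacements are allowed, the subshift is called \emph{hereditary}.

\subsection{Motivation and main results}

Heredity of $X_\eta$ was proved in \cite[Thm.~D]{DKKL} for sets $\cB$ with light tails which contain an infinite pairwise coprime subset. Keller \cite[Thm.~1]{K21} found a version which needs neither assumption. It concerns a subshift $X_\varphi\supseteq X_\eta$ and reads, in the notation explained below,
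\begin{equation}\label{eq:keller}
\varphi(H)\subseteq\strip\subseteq X_\varphi,\qquad\text{hence}\qquad X_\varphi=\overline{\strip}.
\end{equation}
He also proved that $X_\eta=X_\varphi$ if $\cB$ is \emph{taut}, i.e.\ if the removal of any element of $\cB$ lowers the logarithmic density of $\cM_\cB$ \cite[Thm.~4]{K19}. These results enter the description of invariant measures in \cite{DKS}. For ideals in maximal orders of number fields, the coprime summable case is treated in \cite{ADK}, and proximality and minimality are characterized in \cite{Dy,DKK}. The last two papers also show that parts of the theory break down for sublattices of $\Z^d$.

Statement \eqref{eq:keller} does not say which points are added by the closure, and its proof depends on the arithmetic of prime numbers. We address both points. The following setting covers rings and groups at the same time.
\begin{itemize}
\item $G$ is a countable group or a countable associative ring with $1$. The group operation is written additively, \emph{even if it is not commutative}. An \emph{ideal} is a normal subgroup or a two-sided ideal, respectively. $G$ is \emph{just infinite} if it is infinite and all its non-zero ideals have finite index.
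\item We only consider $G$ which are just infinite or finitely generated, so there are countably many ideals of finite index. The completion $H$ of $G$ with respect to these ideals is compact and metrizable, and the canonical map $\Delta:G\to H$ has dense image. We write $h+g$ for $h+\Delta(g)$.
\item $\cB$ is an arbitrary family of finite index ideals of $G$. For $b\in\cB$ the closure $\bar b$ of $\Delta(b)$ is open in $H$. The \emph{window} is $W:=H\setminus\bigcup_{b\in\cB}\bar b$, and $W':=\overline{\inn(W)}$.
\item For $V\subseteq H$ define $\varphi_V:H\to\{0,1\}^G$ by $\varphi_V(h)(g):=1_V(h+g)$. Put $\varphi:=\varphi_W$, $\eta:=\varphi(0)$, $X_\eta:=\overline{\varphi(\Delta(G))}$ and $X_\varphi:=\overline{\varphi(H)}$. Both sets are invariant under the shifts $(S_gx)(g'):=x(g+g')$. We let
\[
[\varphi_V,\varphi]:=\{x\in\{0,1\}^G:\ \varphi_V(h)\le x\le\varphi(h)\text{ for some }h\in H\}.
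\]
\item The \emph{fibre} $X_h$ is the set of all limits of sequences $\varphi(h_n)$ with $h_n\to h$. Thus $X_\varphi=\bigcup_hX_h$.
\item $H_0:=\{h\in H:(h+G)\cap\partial W=\emptyset\}$ is a dense $G_\delta$-set, because $\partial W$ is closed and nowhere dense. Let $Y_h\subseteq X_h$ be the non-empty set of limits obtained with $h_n\in H_0$, and let $Y:=\bigcup_hY_h=\overline{\varphi(H_0)}$.
\end{itemize}
For $G=\Z$, the paper \cite{K21} works with a quotient of our group $H$. The quotient map is open and our window is the preimage of the one used there, so the sets in \eqref{eq:keller} are the same.

Call $X\subseteq\{0,1\}^G$ \emph{convex} if $y\le x\le z$ and $y,z\in X$ imply $x\in X$. A non-empty set is hereditary precisely when it is convex and contains the zero configuration $\zero$. Put
\[
[Y,\varphi]:=\{x\in\{0,1\}^G:\ y\le x\le\varphi(h)\text{ for some }y\in Y\text{ and }h\in H\}.
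\]
The next lemma uses only that $W$ is closed. The approach through fibres and periods of $\inn(W)$ comes from Keller and Richard \cite{KR1,KR2}, who prove part b) for abelian groups. A proof is given in Subsection~\ref{sub:soft}.

\begin{lemma}\label{lem:soft}
\begin{compactenum}[a)]
\item If $x\in X_h$, then $\varphi_{\inn(W)}(h)\le x\le\varphi(h)$, and $y\le x$ for some $y\in Y_h$. All $y\in Y_h$ satisfy $y\le\varphi_{W'}(h)$.
\item $Y$ is the unique minimal subset of $X_\varphi$.
\item If $x\in X_{h'}$ and $x\le\varphi(h)$, then $\tau:=h-h'$ satisfies $\tau+\inn(W)=\inn(W)$, and $Y_h=Y_{h'}$.
\item If all fibres are convex, then $X_\varphi=[Y,\varphi]$, and for each $h\in H$
\begin{equation}\label{eq:fibre}
X_h=\{x\in\{0,1\}^G:\ y\le x\le\varphi(h)\text{ for some }y\in Y\}.
\end{equation}
\end{compactenum}
\end{lemma}

By a), $[Y,\varphi]$ is the smallest convex set containing $X_\varphi$. So $X_\varphi$ is convex if and only if $X_\varphi=[Y,\varphi]$.

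\begin{theorem}\label{thm:main}
Let $G$ be a just infinite ring, or a just infinite group which is not virtually abelian. For every family $\cB$ of finite index ideals,
\[
X_\varphi=[Y,\varphi],
\]
and the fibres are given by \eqref{eq:fibre}. In particular, $X_\varphi$ and all its fibres are convex.
\end{theorem}

\noindent The proof occupies Subsection~\ref{sub:main}.

\begin{remark}
Besides the ring $\Z$, the theorem covers all orders in number fields, maximal or not, the coordinate rings of integral affine curves over finite fields, and matrix rings over these. It also covers the groups $\mathrm{PSL}_n(\Z)$, $n\ge3$. More generally, by the normal subgroup theorem \cite{Ma}, it covers irreducible lattices in connected centre-free semisimple Lie groups of real rank at least two without compact factors. The congruence subgroup property plays no role.
\end{remark}

\begin{corollary}\label{cor:main}
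Under the assumptions of Theorem~\ref{thm:main}:
\begin{compactenum}[a)]
\item Statement \eqref{eq:keller} holds, and $X_\varphi=\strip$ if and only if $W'$ is open.
\item $X_\varphi$ is hereditary if and only if $\inn(W)=\emptyset$.
\end{compactenum}
\end{corollary}

\begin{proof}
a) Lemma~\ref{lem:soft}a gives $\strip\subseteq[Y,\varphi]$, and \eqref{eq:keller} follows. If $W'$ is open, then $W'=\inn(W)$, and the same lemma gives $X_\varphi\subseteq\strip$. (For $\Z$ this implication is in \cite[Rem.~1]{K21}.) Otherwise pick $h\in W'\setminus\inn(W)$. There is $x\in X_h$ with $x(0)=0$. If $x\le\varphi(h')$, then $h'=(h'-h)+h\in W'$ by Lemma~\ref{lem:soft}c, so that $\varphi_{W'}(h')\not\le x$. Hence $x\notin\strip$.

b) If $\inn(W)=\emptyset$, then $Y=\{\zero\}$. Conversely, if $\zero\in X_h$, then the dense set $h+G$ misses $\inn(W)$.
\end{proof}

\begin{corollary}\label{cor:taut}
If $\cB\subseteq\N$ is taut, then $X_\eta$ is convex, and it consists of all $x\in\{0,1\}^\Z$ such that $y\le x\le\varphi(h)$ for some $h\in H$ and some $y$ in its minimal subsystem.
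\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with the identity $X_\eta=X_\varphi$ from \cite[Thm.~4]{K19}.
\end{proof}

In \cite[Rem.~4]{K21} the subshift is enclosed as $\strip\subseteq X_\varphi\subseteq[\varphi_{\inn(W)},\varphi]$. Neither bound can replace $[Y,\varphi]$, even for $G=\Z$.

\begin{example}
Take distinct primes $p_1,q_1,p_2,q_2,\dots$ and let
\[
\cB:=\{p_1\cdots p_nq_n,\ q_1\cdots q_np_n:\ n\ge2\}.
\]
No two elements of $\cB$ are coprime, so the block $00$ does not occur in $X_\varphi$. Choose $h\in H=\prod_p\Z_p$ with $h_{p_n}=0$ and $h_{q_n}=-1$ for all $n$. For $n\ge2$, changing $h_{q_n}$ to $0$ moves $h$ out of $W$, and changing $h_{p_n}$ to $-1$ moves $h+1$ out of $W$. So $00$ occurs in $\varphi_{\inn(W)}(h)$, and the second inclusion is strict. Then $W'\ne\inn(W)$, so $W'$ is not open, and the first inclusion is strict by Corollary~\ref{cor:main}a.
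\end{example}

\subsection{The range of validity}

Theorem~\ref{thm:main} leaves out the virtually abelian just infinite groups. By \cite{Mc}, such a group $G$ has a normal subgroup $T\cong\Z^d$ of finite index on which $G/T$ acts faithfully and $\Q$-irreducibly. Denote by $R_G\subseteq M_d(\Z)$ the ring generated by this action. We say that a subring $R\subseteq M_d(\Z)$ with $1\in R$ is \emph{of field type} if it contains a matrix whose characteristic polynomial is irreducible over $\Q$.

\begin{theorem}\label{thm:range}
\begin{compactenum}[a)]
\item Let $G=\Z^d$ and let $R\subseteq M_d(\Z)$ be a subring with $1\in R$. Then $X_\varphi$ is convex for all families $\cB$ of $R$-invariant finite index subgroups if and only if $R$ is of field type.
\item Let $G$ be a just infinite group. Then $X_\varphi$ is convex for all $\cB$ if and only if $G$ is not virtually abelian or $R_G$ is of field type.
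\item Let $G$ be an infinite, finitely generated commutative ring. Then $X_\varphi$ is convex for all $\cB$ if and only if $G$ is just infinite.
\end{compactenum}
In all affirmative cases, \eqref{eq:fibre} and the conclusions of Corollary~\ref{cor:main} hold as well.
\end{theorem}

\noindent See Subsection~\ref{sub:range} for the proof. For example, convexity always holds over the infinite dihedral group. It can fail over $\Z^4\rtimes Q_8$, where the quaternion group acts on the integer quaternions by left multiplication, because every element of $R_G$ satisfies a quadratic equation.

\begin{question}
Our counterexamples for c), and those for a) with $R$ reducible over $\Q$, also violate the weaker statement \eqref{eq:keller}. For which irreducible $R$ that are not of field type does \eqref{eq:keller} hold for all $R$-invariant families?
\end{question}

\subsection{The subshift $X_\eta$ without tautness}

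We return to $\Z$. Keller asked how much smaller than $X_\varphi$ the subshift $X_\eta$ can be \cite[Question~1]{K21}. Natural test cases are the \emph{Behrend sets}, those for which $\cF_\cB$ has density zero. Some of them have $X_\eta\ne X_\varphi$ \cite[Sec.~2.5]{KKL}, and for others $X_\eta$ is hereditary \cite{KLZ}. If $\cB$ is the set of all primes, $X_\eta$ is not hereditary \cite{K19}, but the defect is confined to the orbit of $\eta$. One could therefore hope that Theorem~\ref{thm:main} persists for the set $\omega(\eta)$ of limit points of $S_n\eta$, $n\to+\infty$. This is far from true.

A subset of $\Z$ is \emph{admissible} if it misses a residue class modulo each prime. Let $\Xadm$ be the subshift of all sequences with admissible support.

\begin{theorem}\label{thm:eta}
For every subshift $Z\subseteq\Xadm$ with $1_{\{0\}}\in Z$ there is a Behrend set $\cB\subseteq\N$ such that $\omega(\eta)=Z$, whereas $X_\varphi\supseteq\Xadm$.
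\end{theorem}

\noindent As $\eta$ is symmetric, $X_\eta$ is then the union of $Z$, its mirror image and the orbit of $\eta$. The proof is in Subsection~\ref{sub:eta}. We do not obtain an arithmetic characterization of the sets $\cB$ with $X_\eta=X_\varphi$.

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:soft}}\label{sub:soft}

a) The bounds for $x$ hold because $\inn(W)$ is open and $W$ is closed. On $H_0$ we have $\varphi=\varphi_{W'}=\varphi_{\inn(W)}$, and $W'$ is closed, which gives the last assertion. Now let $x=\lim\varphi(h_n)$ with $h_n\to h$, and exhaust $G$ by an increasing sequence of finite sets $I_n$. Since $H\setminus W$ is open, there are $u_n\in H_0$ at distance less than $1/n$ from $h_n$ with $\varphi(u_n)\le\varphi(h_n)$ on $I_n$. Any limit point $y$ of $\varphi(u_n)$ belongs to $Y_h$ and satisfies $y\le x$.

b) $Y$ is non-empty, closed and invariant. If $Z\subseteq X_\varphi$ is another such set, then $\{h:X_h\cap Z\ne\emptyset\}$ is non-empty, closed and invariant under all maps $h\mapsto h+g$, so it equals $H$. For $h\in H_0$ we have $X_h=\{\varphi(h)\}$ by a). Hence $Z\supseteq Y$.

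c) By a), $\varphi_{\inn(W)}(h')\le\varphi(h)$. So the map $u\mapsto\tau+u$ sends the dense subset $(h'+G)\cap\inn(W)$ of $\inn(W)$ into $W$. Therefore the open set $\tau+\inn(W)$ lies in $W$, hence in $\inn(W)$. By induction $n\tau+\inn(W)\subseteq W$ for all $n\in\N$. As $(m!-1)\tau\to-\tau$, we also get $-\tau+\inn(W)\subseteq\inn(W)$. This proves the first claim.

Let $y=\lim\varphi(u_n)$ with $u_n\in H_0$ and $u_n\to h'$. The map $\varphi$ is continuous at each $u_n$, and $H_0\cap(-\tau+H_0)$ is dense, so we may assume that $\tau+u_n\in H_0$. Then $\varphi(\tau+u_n)=\varphi_{\inn(W)}(\tau+u_n)=\varphi(u_n)$, whence $y\in Y_h$. The same argument with $-\tau$ gives $Y_h\subseteq Y_{h'}$.

d) The inclusion ``$\subseteq$'' in \eqref{eq:fibre} follows from a). If $y\in Y$ and $y\le x\le\varphi(h)$, then $y\in Y_h\subseteq X_h$ by c). Also $\varphi(h)\in X_h$, so $x\in X_h$. Taking the union over $h$ gives $X_\varphi=[Y,\varphi]$.\qed

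\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

In this subsection $G$ is as in Theorem~\ref{thm:main}. Ideals of $H$ are always closed, and $\gen u$ is the smallest ideal containing $u\in H$. The theorem will follow from a statement in which $\cB$ does not appear.

\begin{proposition}\label{prop:exchange}
Let $A,C\subseteq G$ be finite and disjoint, and let $U$ be a neighbourhood of $h\in H$. There is a neighbourhood $U'$ of $h$ such that for each $v\in U'$ there exists $z\in U$ with
\begin{equation}\label{eq:exchange}
h+a\in\gen{z+a}\quad(a\in A)\qquad\text{and}\qquad z+c\in\gen{v+c}\quad(c\in C).
\end{equation}
\end{proposition}

For $G=\Z$ this can be checked prime by prime. Let $n\in\N$ be a multiple of all $a-c$ with $h+nH\subseteq U$, and let $v\in h+nH$. Put $z_p:=v_p$ if $v_p+c\in pn\Z_p$ for some $c\in C$, and $z_p:=h_p$ otherwise. This uses that a high prime power cannot divide two nearby numbers, an observation which also underlies the proofs in \cite{DKKL,K21}. In general $H$ has no such product decomposition, and its lattice of ideals need not be distributive. We move from $h$ to $z$ by two corrections instead:
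\begin{compactitem}[-]
\item The first lies in the radicals of the ideals $\gen{h+a}$, so it does not change these ideals. It solves the problem modulo the last term $D$ of a lower central series.
\item The second lies in an ideal $E\subseteq D$ chosen as small as possible. Minimality forces $E$ into every $\gen{z+a}$.
\end{compactitem}

We use the commutator calculus for groups and rings in parallel, in the spirit of \cite{Hi}. For ideals $P,Q$ of $H$, the sum $P+Q$ is an ideal. Let $[P,Q]$ be the closed commutator subgroup in the group case, and the closure of $PQ+QP$ in the ring case. Put $N^1:=N$, $N^{j+1}:=[N,N^j]$ and $N^\infty:=\bigcap_jN^j$. We have $[P,Q]\subseteq P\cap Q$, and computing modulo an ideal $\Lambda$ shows
\begin{equation}\label{eq:comm}
P'\subseteq P+\Lambda,\quad Q'\subseteq Q+\Lambda\quad\Longrightarrow\quad[P',Q']\subseteq[P,Q]+\Lambda.
\end{equation}
As in the usual proof of the Chinese remainder theorem, induction yields
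\begin{equation}\label{eq:crt}
N\subseteq P_i+\Lambda\quad(i=1,\dots,k)\quad\Longrightarrow\quad N^k\subseteq(P_1\cap\dots\cap P_k)+\Lambda.
\end{equation}
By compactness, every chain $(P_i)$ of ideals satisfies
\begin{equation}\label{eq:chain}
\textstyle\bigcap_i(P_i+\Lambda)=\left(\bigcap_iP_i\right)+\Lambda.
\end{equation}
The assumption on $G$ is used only through the following lemma.

\begin{lemma}\label{lem:open}
\begin{compactenum}[a)]
\item $\gen{\Delta(g)}$ is open for each $g\in G\setminus\{0\}$.
\item If $N$ is an open ideal of $H$, then $N^j$ is open for all $j\in\N$, and $[N,N^\infty]=N^\infty$.
\end{compactenum}
\end{lemma}

\begin{proof}
a) The ideal of $G$ generated by $g$ has finite index, so its image has open closure.

b) The ideal $J:=\Delta^{-1}(N)$ has finite index in $G$. In the group case $J$ is not abelian. In the ring case $J^2\ne0$. Indeed, otherwise a non-zero $g\in J$ would generate an ideal which is an additive image of the finite group $G/J\otimes_\Z G/J$, and a finite ideal cannot have finite index. In both cases $[N,N]$ contains $\Delta(g)$ for some $g\ne0$, so it is open by a). Since $N^{j+1}\supseteq[N^j,N^j]$, all $N^j$ are open.

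Let $O$ be an open ideal. The chain $N^j+O$ becomes constant, and its final value is $N^\infty+O$ by \eqref{eq:chain}. For large $j$, \eqref{eq:comm} gives $N^\infty\subseteq[N,N^j]\subseteq[N,N^\infty]+O$. Now intersect over all $O$.
\end{proof}

Let $K$ be an ideal of $H$. A \emph{maximal subideal} of $K$ is an ideal of $H$ which is maximal among those properly contained in $K$. Let $\Phi(K)$ be the intersection of $K$ with all its maximal subideals. This is the radical of $K$ as a bimodule, or its Frattini subgroup relative to $H$. Each ideal $P\subseteq K$ is the intersection of the ideals $P+(K\cap O)$, with $O$ an open ideal, and these are open in $K$. Hence maximal subideals are open in $K$, and each ideal $P\subsetneq K$ lies in one of them.

\begin{lemma}\label{lem:radical}
Let $u\in H$ and $K=\gen u$.
\begin{compactenum}[a)]
\item $\gen{f+u}=K$ for all $f\in\Phi(K)$.
\item If $N$ is an open ideal and $D=N^\infty$, then $\Phi(K)+D$ has finite index in $K+D$.
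\end{compactenum}
\end{lemma}

\begin{proof}
a) Otherwise some maximal subideal of $K$ contains $f+u$ and $f$, hence $u$.

b) We first show that each ideal $P$ with $\Phi(K)\subseteq P\subsetneq K$ is an intersection of maximal subideals of $K$. We may assume that $P$ is open in $K$. By compactness $P$ contains a finite intersection $M_0=M_1\cap\dots\cap M_s$ of maximal subideals, which we take to be irredundant. Under the embedding $K/M_0\to\prod_iK/M_i$, the ideal $K\cap\bigcap_{j\ne i}M_j$ is mapped onto the $i$-th factor. So $K/M_0$ is a sum of minimal ideals of $H/M_0$. Then $K/P$ is a sum of minimal ideals of $H/P$, and hence a direct sum of some of them. Omitting one summand at a time produces maximal subideals with intersection $P$.

We apply this to $P=\Phi(K)+(K\cap D)$. It remains to show that only finitely many maximal subideals $M$ of $K$ contain $K\cap D$.

Each such $M$ contains $[N,K]$. If not, then $K=[N,K]+M$. By induction, \eqref{eq:comm} gives $K=(N^j\cap K)+M$ for all $j$, and then $K=(D\cap K)+M=M$ by \eqref{eq:chain}, a contradiction.

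In the ring case, $K/[N,K]$ is an image of the finite group $H/N\otimes_\Z H/N$ under $r\otimes s\mapsto rus$, and we are done.

In the group case put $m:=|H/N|$ and $m':=|N/N^2|$. Modulo $[N,K]$ the element $u$ has at most $m$ conjugates, so $K/[N,K]$ is topologically generated by $m$ elements. Such a group has only finitely many open subgroups of any given index, so it suffices to bound $|K/M|$. If $K\cap N\subseteq M$, then $|K/M|\le m$. Otherwise $K=(K\cap N)+M$. As $[N,K]\subseteq M$, the finite chief factor $K/M$ is then abelian, hence an elementary abelian $p$-group of order at most $p^m$. It is a quotient of $(K\cap N)/(K\cap D)$, which is a closed subgroup of $N/D=\varprojlim N/N^j$. So $p$ divides the order of one of the finite nilpotent groups $N/N^j$, and therefore the order $m'$ of its abelianization. Thus $|K/M|\le(m')^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exchange}]
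If $A$ or $C$ is empty, take $U'=U$ and $z=v$ or $z=h$, respectively. So assume that both are non-empty, and let $k:=|C|$.

\textbf{Step 1:}\quad We choose $U'$. By Lemma~\ref{lem:open}a there is an open ideal $N_0$ with $N_0+h\subseteq U$ and $N_0\subseteq\gen{\Delta(-c+a)}$ for all $a\in A$, $c\in C$. Since $-(u+c)+(u+a)=\Delta(-c+a)$,
\begin{equation}\label{eq:coprime}
N_0\subseteq\gen{u+a}+\gen{u+c}\qquad\text{for all }u\in H,\ a\in A,\ c\in C.
\end{equation}
Put
\[
N:=N_0^k,\qquad D:=N^\infty,\qquad K_g:=\gen{h+g},\qquad L:=N_0\cap\bigcap_{a\in A}\Phi(K_a).
\]
By Lemma~\ref{lem:radical}b, the ideal $\Phi(K_a)+\Phi(K_c)+D$ has finite index in $K_a+K_c+D\supseteq N_0$, so it is open. Fix $c$ and apply \eqref{eq:crt} with $\Lambda=\Phi(K_c)+D$ to the ideals $N_0$ and $\Phi(K_a)$, $a\in A$. Together with Lemma~\ref{lem:open}b this shows that $L+\Phi(K_c)+D$ is open. Hence
\[
N_1:=\bigcap_{c\in C}\bigl(L+D+\Phi(K_c)\bigr)
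\]
is open, and $U':=N_1^k+h$ is a neighbourhood of $h$.

\textbf{Step 2:}\quad Given $v\in U'$, we construct $z$. For $c\in C$ write $v-h=w+f$ with $w\in L+D$ and $f\in\Phi(K_c)$. By Lemma~\ref{lem:radical}a, the element $-w+(v+c)=f+(h+c)$ generates $K_c$. Therefore
\[
N_1\subseteq K_c+L+D\subseteq\gen{v+c}+L+D\qquad(c\in C).
\]
From now on let $\Lambda:=\bigcap_{c\in C}\gen{v+c}$. Then \eqref{eq:crt} gives $v-h\in N_1^k\subseteq\Lambda+D+L$.

By \eqref{eq:chain} and Zorn's lemma there is an ideal $E\subseteq D$ which is minimal subject to $D\subseteq E+\Lambda$. Write $v-h=\lambda+e+l$ with $\lambda\in\Lambda$, $e\in E$ and $l\in L$, and define
\[
z:=e+l+h=-\lambda+v.
\]
The first expression shows that $z\in N_0+h\subseteq U$. The second shows that $z+c\in\gen{v+c}$ for all $c\in C$.

\textbf{Step 3:}\quad Let $a\in A$ and $P:=\gen{z+a}$. By \eqref{eq:coprime} and Step 2, $N_0\subseteq\gen{v+c}+P$ for all $c\in C$. So $N\subseteq\Lambda+P$ by \eqref{eq:crt}. Now Lemma~\ref{lem:open}b and \eqref{eq:comm} give
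\[
D=[N,D]\subseteq[P,E]+\Lambda.
\]
As $[P,E]\subseteq E$, minimality implies $E=[P,E]\subseteq P$. Hence $P$ contains $-e+(z+a)=l+(h+a)$. Since $l\in\Phi(K_a)$, this element generates $K_a$ by Lemma~\ref{lem:radical}a. Thus $h+a\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:soft}a,d it suffices to show that $y\in X_h$ and $y\le x\le\varphi(h)$ imply $x\in X_h$. Fix a finite set $I\subseteq G$ and a neighbourhood $U$ of $h$. Apply Proposition~\ref{prop:exchange} to $A:=\{g\in I:x(g)=1\}$ and $C:=I\setminus A$. Choose $v\in U'$ with $\varphi(v)=y$ on $I$, and let $z\in U$ satisfy \eqref{eq:exchange}.

If $c\in C$, then $y(c)=0$. So $v+c\in\bar b$ for some $b\in\cB$, and $z+c\in\bar b$ as well. If $a\in A$ and $z+a\in\bar b$ for some $b\in\cB$, then $h+a\in\bar b$, contrary to $x\le\varphi(h)$. Hence $\varphi(z)=x$ on $I$. As $I$ and $U$ were arbitrary, $x\in X_h$.
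\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}\label{sub:range}

We begin with the two sources of counterexamples.

\begin{lemma}\label{lem:periodic}
Suppose that $\zero\in X_\varphi$, that $\eta\ne\zero$, and that all $b\in\cB$ contain a common non-zero ideal $I$. Then $X_\varphi$ is not convex, and \eqref{eq:keller} fails.
\end{lemma}

\begin{proof}
All points of $X_\varphi$ are constant on the cosets of $I$. If $\eta(g)=1$, then $1_{\{g\}}$ lies between $\zero$ and $\eta$ but not in $X_\varphi$. It lies in $\strip$, because $\zero\in X_\varphi$ forces $W'=\emptyset$ by Lemma~\ref{lem:soft}a.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $G=\Z^d$, and suppose that the commutant of $R$ in $M_d(\Q)$ is a non-commutative division algebra. Then there are a family $\cB$ of $R$-invariant finite index subgroups and points $h\in H$, $y\in X_h$ and $x\notin X_\varphi$ with $y\le x\le\varphi(h)$.
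\end{lemma}

\begin{proof}
\textbf{Step 1:}\quad We find triples of congruences in which two imply the third. Choose integer matrices $\delta_1,\delta_2$ in the commutant such that $\gamma:=\delta_1\delta_2-\delta_2\delta_1\ne0$. Then $\det\gamma\neq0$. For each prime $q\nmid\det\gamma$ choose a maximal $R$-submodule $M(q)\supseteq qG$. The ring $\operatorname{End}_R(G/M(q))$ is a finite division ring, hence commutative. If $\delta_1$ and $\delta_2$ both preserved $M(q)$, we would get $G=\gamma G+qG\subseteq M(q)$. So there are $\delta\in\{\delta_1,\delta_2\}$ and an infinite set $Q$ of primes such that $\delta M(q)\not\subseteq M(q)$ for $q\in Q$.

Let $c_0:=0$, $c_1\in G\setminus\{0\}$ and $c_2:=\delta c_1$. These vectors are distinct, because $\delta$ and $\delta-1$ are invertible over $\Q$. Choose pairwise distinct primes $t$, $p_n,r_n$ $(n\ge0)$ and $q_n$ $(n\ge1)$ in $Q$ such that $c_0,c_1,c_2$ remain distinct modulo each of them. For $n\ge1$ put
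\[
M_{n,0}:=\{g\in G:g-\delta g\in M(q_n)\},\quad M_{n,1}:=\{g\in G:\delta g\in M(q_n)\},\quad M_{n,2}:=M(q_n).
\]
These are $R$-submodules containing $q_nG$. The first two do not contain $M_{n,2}$, so they are proper. Since $G/M_{n,1}$ embeds into the simple module $G/M_{n,2}$, the submodule $M_{n,1}$ is maximal, and $M_{n,1}+M_{n,2}=G$. Hence there is $z_n\in G$ with $z_n+c_1\in M_{n,1}$ and $z_n+c_2\in M_{n,2}$. The identity $u-\delta u=(u+c_2)-\delta(u+c_1)$ shows that, for $u\in H$,
\begin{equation}\label{eq:triple}
u+c_1\in\overline{M_{n,1}}\quad\text{and}\quad u+c_2\in\overline{M_{n,2}}\quad\Longrightarrow\quad u\in\overline{M_{n,0}}.
\end{equation}

\textbf{Step 2:}\quad Let $\cB$ consist of the subgroups
\[
b_{n,0}:=M_{n,0}\cap tG,\qquad b_{n,1}:=M_{n,1}\cap p_0\cdots p_{n-1}r_nG,\qquad b_{n,2}:=M_{n,2}\cap r_0\cdots r_{n-1}p_nG
\]
for $n\ge1$. Choose $h\in H=\prod_p\Z_p^d$ with components
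\[
h_t=0,\qquad h_{p_n}=-c_1,\qquad h_{r_n}=-c_2,\qquad h_{q_n}\in G\setminus M_{n,0}
\]
for all $n$. The components at $q_n$, $p_0$ and $r_0$ show that $h\in W$. Define $h^{(n)}$ by changing the components of $h$ at $p_n,r_n,q_n$ to $-c_2,-c_1,z_n$, respectively. Then $h^{(n)}\to h$, and $h^{(n)}+c_j\in\overline{b_{n,j}}$ for $j=1,2$. So there is $y\in X_h$ with $y(c_1)=y(c_2)=0$. Let $x$ agree with $y$ outside $0$, and put $x(0):=1$. Then $y\le x\le\varphi(h)$.

\textbf{Step 3:}\quad Assume that $x\in X_{h'}$ for some $h'$. Write $(t_0,t_1,t_2):=(t,p_0,r_0)$. Then $\overline{b_{n,j}}\subseteq t_jH$, and membership in $\overline{b_{n,j}}$ does not depend on the components at $t_i$, $i\ne j$. By Lemma~\ref{lem:soft}c, translation by $\tau:=h-h'$ preserves the set
\[
H\setminus\inn(W)=\overline{H\setminus W}\subseteq t_0H\cup t_1H\cup t_2H.
\]
Given $j$, choose $w\in\overline{b_{1,j}}$ with $w+\tau\notin t_iH$ for both $i\ne j$. Then $w+\tau\in t_jH$, and so $\tau\in t_jH$. Thus $h'\equiv h$ modulo $t_0t_1t_2H$.

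Consequently there is $u\in h+t_0t_1t_2H$ such that $\varphi(u)$ agrees with $x$ at $c_0,c_1,c_2$. We have $u+c_i\in t_jH$ if and only if $i=j$. Since $x(c_1)=x(c_2)=0$, it follows that $u+c_1\in\overline{b_{n,1}}$ and $u+c_2\in\overline{b_{m,2}}$ for some $n,m$. If $n<m$, then $r_n$ divides $c_1-c_2$, and if $m<n$, then $p_m$ does. So $n=m$, and \eqref{eq:triple} gives $u\in\overline{M_{n,0}}\cap tH=\overline{b_{n,0}}$. This contradicts $x(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
In each affirmative case we show that the fibres are convex. Lemma~\ref{lem:soft}d and the proof of Corollary~\ref{cor:main} then give all the stated conclusions. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $T\cong\Z^d$ be a finite index ideal of a group or ring $G$, and suppose that all $b\in\cB$ lie in $T$. The subgroups $nT$ are ideals of $G$, so the open ideal $\overline T\subseteq H$ is the profinite completion of $T$. For $h\in\overline T$, the fibre of the system over $G$ arises from the fibre of the system over $T$ by extending each point by $1$ on $G\setminus T$.
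\end{itemize}

a) Suppose that $\theta\in R$ has irreducible characteristic polynomial. Then $\Z[\theta]$ is an order in a number field of degree $d$, so it is just infinite, and $\Z^d$ is isomorphic as a $\Z[\theta]$-module to a non-zero ideal $T$ of $\Z[\theta]$. The members of $\cB$ become ideals contained in $T$. By Theorem~\ref{thm:main} and $(*)$, the fibres are convex.

Now suppose that $R$ is not of field type. If $\Q^d$ has an $R$-invariant subspace $V\ne0,\Q^d$, put $I:=V\cap G$ and $\cB:=\{I+pG:p\text{ prime}\}$. The Chinese remainder theorem gives $\zero\in X_\varphi$, and $\eta(g)=1$ if $g$ represents a basis vector of $G/I$. So Lemma~\ref{lem:periodic} applies.

Otherwise the commutant $F$ of $R$ is a division algebra. If $F$ were commutative, the density theorem would give $\Q R=\operatorname{End}_F(\Q^d)\cong M_n(F)$ with $n[F:\Q]=d$. This algebra contains a field extension of $F$ of degree $n$. A primitive element of that field over $\Q$ has irreducible characteristic polynomial, and a non-zero integer multiple of it lies in $R$, a contradiction. So Lemma~\ref{lem:skew} applies.

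b) By Theorem~\ref{thm:main} we may assume that $G$ is virtually abelian. Let $T$ be as in the definition of $R_G$. The ideals of $G$ inside $T$ are the $R_G$-invariant subgroups.

Suppose that $R_G$ is of field type. An ideal containing some $g\notin T$ contains the non-zero subgroup $\{g+s-g-s:s\in T\}$, which depends only on the coset $g+T$. As $G$ is just infinite, only finitely many ideals are not contained in $T$. Thus $\varphi=\varphi_1\varphi_2$, where $\varphi_1$ is locally constant and $\varphi_2$ is the coding function of $\{b\in\cB:b\subseteq T\}$. Then $X_h=\varphi_1(h)\cdot X^{(2)}_h$, where $X^{(2)}_h$ denotes the fibre for $\varphi_2$. The latter is convex for $h\in\overline T$ by a) and $(*)$, and hence for all $h$ by shifting. If $y\in X^{(2)}_h$ and $\varphi_1(h)\,y\le x\le\varphi(h)$, then $\max(x,y)\in X^{(2)}_h$ and $x=\varphi_1(h)\max(x,y)\in X_h$. So $X_h$ is convex.

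If $R_G$ is not of field type, then Lemma~\ref{lem:skew} applies to $T$, as shown in a). Extend the points $x$ and $y$ found there by $1$ on $G\setminus T$. By $(*)$, $y\in X_h$ and $y\le x\le\varphi(h)$ still hold. If $x\in X_{h'}$, then $x(c_1)=0$ forces $h'\in\overline T$, and $(*)$ contradicts the choice of $x$.

c) Sufficiency is Theorem~\ref{thm:main}. Conversely, let $I\ne0$ be an ideal of infinite index. The finitely generated ring $G/I$ is a Noetherian Jacobson ring with finite residue fields. If it had only finitely many maximal ideals, it would be Artinian and hence finite. So the family $\cB$ of maximal ideals containing $I$ is infinite. The Chinese remainder theorem gives $\zero\in X_\varphi$, and $\eta(1)=1$. Now apply Lemma~\ref{lem:periodic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eta}}\label{sub:eta}

We place the blocks of $Z$ far apart on the positive axis and add all divisors of the occupied positions. The task is to keep these divisors isolated. We need the following consequence of the fundamental lemma of sieve theory \cite[Thms.~2.5 and~2.6]{HR}: for each finite non-empty admissible set $A$ there are $\varepsilon,\kappa>0$ such that, for all large $N$,
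\begin{equation}\label{eq:sieve}
\Bigl|\Bigl\{N<n\le2N:\ \prod_{a\in A}(n+a)\text{ has no prime factor}\le N^\varepsilon\Bigr\}\Bigr|\ \ge\ \frac{\kappa N}{(\log N)^{|A|}}.
\end{equation}

\begin{lemma}\label{lem:divisors}
Let $A$ be finite, non-empty and admissible, and let $J\in\N$. There is $n$ with $\min(n+A)>1$ such that the set $\cD$ of all divisors $>1$ of the numbers in $n+A$ has the following properties: $\min\cD>J$, and distinct elements of $\cD$ differ by more than $J$ unless both lie in $n+A$.
\end{lemma}

\begin{proof}
Let $N$ be large, in particular $N^\varepsilon>J+\diam A$, and let $n$ belong to the set in \eqref{eq:sieve}. Then $\min\cD>N^\varepsilon>J$. If the second property fails, then
\[
n+a=uv\qquad\text{and}\qquad n+a'=(u+j)v'
\]
with $a,a'\in A$, $1\le j\le J$, $u>N^\varepsilon$ and $(v,v')\ne(1,1)$. A common prime factor of $u$ and $u+j$ would be at most $J$, so these numbers are coprime. Moreover $v\ne v'$, since otherwise $vj=a'-a$ and $1<v\le\diam A$.

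Fix $a,a',j$. A given $u$ determines $n$ modulo $u(u+j)$. So the values $u\le N^{2/3}$ account for at most
\[
\sum_{N^\varepsilon<u\le N^{2/3}}\Bigl(\frac N{u^2}+1\Bigr)=O(N^{1-\varepsilon}+N^{2/3})
\]
integers $n$. If $u>N^{2/3}$, then $v,v'\le3N^{1/3}$, and the equation $u(v'-v)=a'-a-jv'$ shows that $(v,v')$ determines $n$. This accounts for $O(N^{2/3})$ further integers. For large $N$ the total is smaller than the right hand side of \eqref{eq:sieve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
Let $w_1,w_2,\dots$ list the blocks of $Z$ which contain a $1$, each of them infinitely often. By the Chinese remainder theorem, every point of $\Xadm$ has arbitrarily long runs of zeros in both directions. So $w_k$ extends to a block $w_k'$ of $Z$ which begins and ends with $k$ zeros. Place $w_k'$ on an interval $I_k$ and let $A_k\subseteq I_k$ be its support.

Put $\cD_0:=\{1\}$. Recursively apply Lemma~\ref{lem:divisors} to $A_k$ and $J_k:=2(|I_k|+\max\cD_{k-1})$, obtaining $n_k$ and $\cD_k$. The set $\cD:=\bigcup_{k\ge0}\cD_k$ is closed under taking positive divisors. Hence $\cD\cup(-\cD)=\cF_\cB$, where $\cB$ consists of the elements of $\N\setminus\cD$ which are minimal with respect to divisibility.

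The numbers $J_k$ increase. Two distinct elements of $\cD$, the larger of which lies in $\cD_k$, differ by more than $J_k/2\ge|I_k|$ unless both lie in $n_k+A_k$. Therefore $\eta$ displays $w_k'$ on $n_k+I_k$, and $Z\subseteq\omega(\eta)$.

Conversely, fix $\ell$ and consider an interval of length $\ell$ sufficiently far to the right. If it contains two elements of $\cD$, it meets $n_k+A_k$ for some $k\ge\ell$, so it lies in $n_k+I_k$. Otherwise $\eta$ has at most one $1$ on it. In either case the corresponding block occurs in $Z$, because $1_{\{0\}}\in Z$. Thus $\omega(\eta)=Z$. Admissible blocks of length $\ell$ contain $o(\ell)$ ones, so $\cB$ is a Behrend set.

Finally let $x\in\Xadm$. There is $h\in\prod_p\Z_p$ such that $h+n$ is a unit whenever $x(n)=1$. Since $1\notin\cB$, all units lie in $W$, so $\zero\le x\le\varphi(h)$. As $\zero\in Z\subseteq X_\varphi$, Theorem~\ref{thm:main} gives $x\in X_\varphi$.
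\end{proof}

\end{document}
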